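\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{The minimum degree threshold for spanning trees\\ in directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koml\'os, S\'ark\"ozy and Szemer\'edi showed that minimum degree $(1/2+o(1))n$ forces every spanning tree of maximum degree $o(n/\log n)$, and Kathapurkar and Montgomery extended this to directed graphs. The order of the error term was known only for undirected trees of constant maximum degree.

We show that the least minimum semidegree forcing every oriented spanning tree of maximum degree $\Delta$ is $n/2+\Theta(\Delta+\log n)$ when $3\le\Delta\le c\sqrt n$, and $n/2+\Theta(\Delta\log n)$ when $n^{1/2+\eps}\le\Delta\le n/\log n$. The first formula also holds for graphs. In both theorems above, the largest tree degree permitted by minimum degree $(1/2+\alpha)n$ is therefore of order $\alpha n/\log n$ for small $\alpha$.
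\end{abstract}

\section{Introduction}

How large must the minimum degree of a graph be before it contains every spanning tree of maximum degree $\Delta$? For $\Delta=2$, Dirac's theorem shows that $n/2$ is enough, and two disjoint cliques show that little less will do. The question is therefore how far above $n/2$ one has to go.

Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS95} showed that an excess of $\alpha n$ suffices for fixed $\alpha$ and $\Delta$, as Bollob\'as~\cite{Bol} had conjectured. They later allowed $\Delta$ to be as large as $c(\alpha)n/\log n$~\cite{KSS01}. For constant $\Delta$, Csaba, Levitt, Nagy-Gy\"orgy and Szemer\'edi~\cite{CLNS} reduced the excess to $C(\Delta)\log n$, and showed that a logarithmic term is needed. Csaba~\cite{Csaba} recently gave a stability version of that result. Yan~\cite{Yan} considered the question for general $\Delta$ and answered it asymptotically when $\Delta$ is much larger than $n/\log n$. Between these two extremes the order of the excess appears to have been unknown.

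For digraphs the natural parameter is the minimum semidegree $\delta^0$, the least of all in- and out-degrees. Mycroft and Naia~\cite{MN} proved that semidegree $(1/2+\alpha)n$ forces every oriented spanning tree of bounded degree, and Kathapurkar and Montgomery~\cite{KM} reached maximum degree $c(\alpha)n/\log n$. (For hosts without $2$-cycles, see~\cite{ASS}.) Our main result contains the embedding theorems for trees in \cite{CLNS,KM,KSS95,KSS01}.

\begin{theorem}\label{main}
There are $C,c>0$ such that an $n$-vertex digraph $D$ contains every $n$-vertex oriented tree of maximum degree at most $\Delta$ whenever
\begin{enumerate}
\item[(i)] $\Delta\le c\sqrt n$ and $\delta^0(D)\ge n/2+C(\Delta+\log n)$, or
\item[(ii)] $\delta^0(D)\ge n/2+C\Delta\log n$.
\end{enumerate}
\end{theorem}

A graph can be viewed as a symmetric digraph, so the theorem applies to graphs too. Both bounds have the right order.

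\begin{theorem}\label{lower}
There is $c>0$ such that, for each $\eps>0$ and all large $n$, some $n$-vertex (oriented) tree of maximum degree at most $\Delta$ is missing from
\begin{enumerate}
\item[(i)] an $n$-vertex graph with $\delta\ge n/2+c(\Delta+\log n)$, if $3\le\Delta\le\sqrt n/2$;
\item[(ii)] an $n$-vertex digraph with $\delta^0\ge n/2+c\eps\Delta\log n$, if $n^{1/2+\eps}\le\Delta\le n/\log n$;
\item[(iii)] an $n$-vertex graph with $\delta\ge n/2+c\Delta\log n$, if $1000n/\log^2n\le\Delta\le n/\log n$.
\end{enumerate}
\end{theorem}

Thus the terms $\Delta$ and $\log n$ add below $\sqrt n$, and for digraphs they multiply above it. Moreover, the best constant $c(\alpha)$ in both \cite{KSS01} and \cite{KM} has order $\alpha$ as $\alpha\to0$. We do not determine the order of the excess for digraphs in the window $c\sqrt n<\Delta<n^{1/2+o(1)}$, nor for graphs when $c\sqrt n<\Delta<1000n/\log^2n$. Unlike \cite{CLNS,KM}, we use the regularity lemma, so our constants are poor. Section~\ref{sec:pre} contains a sketch of the proof and an outline of the paper.

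\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Until Section~\ref{sec:lower}, $D$ is a digraph on an $n$-set $V$, $T$ is an $n$-vertex oriented tree of maximum degree at most $\Delta$, and
\begin{equation}\label{standing}
\log n\le\Delta\le\frac n{C\log n},\qquad s\in\{C\Delta,\ C\Delta\log n\},\qquad\delta^0(D)\ge\frac n2+s.
\end{equation}
The constant $C$ is always chosen last, so $n$ and $\Delta$ are large. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, and omit inessential rounding.

For $\diamond\in\{+,-\}$, $N^\diamond(v)$ is the out- or in-neighbourhood of $v$, and $e(X,Y)$ counts the edges from $X$ to $Y$. A set $X\subseteq V$ is \emph{$\eta$-fair} if $|N^\diamond(v)\cap X|\ge(1/2-\eta)|X|$ for all $v\in V$ and both signs $\diamond$. A pair $(A,A')$ is \emph{$\eps$-mixing} if $e(X,Y)\ge\eps|A||A'|$ for all $X\subseteq A$ and $Y\subseteq A'$ of relative size at least $1/2-\eps$. We call $D$ \emph{$\eps$-extremal} if $(V,V)$ is not $\eps$-mixing.

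An \emph{out-leaf} is a leaf which is a sink. A path is \emph{bare} if all its vertices have degree two. A \emph{branch} at $h\in V(T)$ is a component of $T-h$, and its \emph{root} is the neighbour of $h$ in it. The \emph{size} of a family of branches is its total number of vertices. If $T$ is rooted, a \emph{fan} with \emph{apex} $h$ is a set $F$ such that the highest vertices of the components of $T[F]$, its \emph{tops}, are all out-children of $h$ or all in-children of $h$.

Let $\kappa>0$ be a small absolute constant, to be fixed in Section~\ref{sec:hub}. A branch $B$ is \emph{leafy} if its root is adjacent to at least $(1-\kappa)|B|$ leaves in $B$. A vertex is a \emph{$\gamma$-hub} if its leafy branches have total size at least $\gamma n$.

\subsection{Proof sketch}

Any two vertices of $D$ have at least $2s$ common neighbours, for any prescribed directions of the two edges. We can therefore afford $O(\Delta)$ \emph{connectors}, vertices that steer the embedding to a place of our choice. With these we embed almost-spanning forests in Section~\ref{sec:almost}.

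If $D$ is not extremal and $T$ has no hub, we finish in Section~\ref{sec:abs} by absorption~\cite{RRS}, using the switching idea of~\cite{KM}: an unused vertex replaces an embedded one, which is then free to be attached elsewhere. Around a hub, some vertices of $D$ may not be absorbable. In Section~\ref{sec:hub} we cover those greedily by stars. This covering is the only reason for the factor $\log n$ in Theorem~\ref{main}(ii).

An extremal digraph is close to a blow-up of a digraph on two or four vertices, and $T$ must be divided exactly between the classes. Halving the error with connectors can cost $\Delta$ of them at each scale. In Section~\ref{sec:ext} we pay this price only until the error has dropped by a fixed power of $\Delta$. There is then enough room to use $O(\log n)$ well separated gadgets, each of constant cost, for all the remaining scales.

\subsubsection{Main tools and deduction of Theorem~\ref{main}}

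\begin{theorem}\label{nonext}
Let $1/C\ll\gamma\ll\eps$. If $D$ is not $\eps$-extremal and $T$ has no $\gamma$-hub, then $D$ contains $T$.
\end{theorem}

\begin{theorem}\label{hub}
Let $1/C\ll\gamma$. If $T$ has a $\gamma$-hub and $s=C\Delta\log n$, then $D$ contains $T$.
\end{theorem}

\begin{theorem}\label{ext}
Let $1/C\ll\eps,\gamma\ll1$ and let $D$ be $\eps$-extremal. If $s=C\Delta\log n$, or if no vertex of $T$ has $\gamma n$ leaves at distance two, then $D$ contains $T$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\eps,\gamma,C$ for which these three theorems hold, and put $c=\sqrt\gamma/2$. The degree conditions force $n$ to be large. For (i), increase $\Delta$ to $\log n$ if necessary and take $s=C\Delta$. Each vertex of $T$ has at most $\gamma n/4$ vertices at distance two, so Theorem~\ref{nonext} or~\ref{ext} applies. For (ii), after doubling $C$ we may assume by (i) that $\Delta>c\sqrt n$. Then \eqref{standing} holds with $s=C\Delta\log n\le n/2$, and the three theorems cover all cases.
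\end{proof}

\subsection{Probabilistic tools and regularity}

We use Chernoff's bound~\cite{JLR} freely. In particular, with high probability a random set of linear size contains the expected proportion, up to $o(1)$, of each of polynomially many given sets. We use Azuma's inequality in the following form. If $Z_i\in[0,c_i]$ are revealed in turn, where $\sum c_i\le n$ and $\max c_i\le L$, then
\begin{equation}\label{azuma}
\mathbb P\Big(\Big|\sum_i\big(Z_i-\mathbb E[Z_i\mid\text{past}]\big)\Big|\ge\delta n\Big)\le2e^{-\delta^2n/2L}.
\end{equation}
For $L=O(\Delta)$ and $1/C\ll\delta$ this is less than $n^{-10}$.

The next lemma is analogous to one for graphs in~\cite{Csaba}.

\begin{lemma}\label{sample}
Suppose that $D$ is not $\eps$-extremal, and that each of $A,A'$ is a uniformly random set of linear size. With high probability $(A,A')$ is $(\eps/5)^2$-mixing.
\end{lemma}
\begin{proof}
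Let $\delta=\eps/5$, and suppose $X,Y$ show that $(A,A')$ is not $\delta^2$-mixing. At least $(1/2-2\delta)|A|$ vertices $x\in X$ have at most $\delta|A'|$ out-neighbours in $Y$. Fix one of them, $x_0$. For each such $x$, the set $N^+(x)\cup N^+(x_0)$ has density at most $1/2+3\delta$ in $A'$. By Chernoff's bound, at least $(1/2-3\delta)n$ vertices $x\in V$ therefore satisfy $|N^+(x)\cup N^+(x_0)|\le(1/2+4\delta)n$. They send at most $4\delta n^2$ edges to $V\setminus N^+(x_0)$, so $D$ is $\eps$-extremal.
\end{proof}

We use the degree form of the regularity lemma for digraphs~\cite{AS}. Given $\eps,d>0$ and a bounded partition of a large $N$-vertex digraph, it provides boundedly many disjoint \emph{clusters} of equal size, each inside one part, which cover all but $\eps N$ vertices. After deleting at most $(d+\eps)N$ in-edges and out-edges at each vertex, the clusters are independent, and the edges from one cluster to another are absent or form an $\eps$-regular pair of density at least $d$. The latter pairs are the edges of the \emph{reduced digraph}.

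Random subsets inherit regularity~\cite{GKRS}. Precisely, if $\eps\ll\eps'\ll d$, $(X,Y)$ is such a pair, and $X'\subseteq X$ is a random subset of linear size, then with high probability any subsets of $X'$ and $Y$ of relative size at least $\eps'$ span density at least $d/2$.

\subsection{Structural lemmas}

\begin{lemma}\label{fans}
Let $T$ be rooted and $m\ge1$. All but $2m$ vertices of $T$ can be partitioned into fans of size between $m$ and $3m$, so that any vertex with a child outside its own fan is the apex of another fan.
\end{lemma}
\begin{proof}
Take a lowest vertex with at least $2m$ descendants. Each branch below it has size at most $2m$, and those in one direction have total size at least $m$. Remove a minimal family of these with size at least $m$, and repeat.
\end{proof}

The following is a directed form of the usual dichotomy between leaves and bare paths (compare~\cite{ASS,Kri}). We call the leaves or paths it provides \emph{slots}.

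\begin{lemma}\label{slots}
Let $1/m\ll\lambda\ll1/\ell$. Every $m$-vertex oriented tree has
\begin{itemize}
\item[(L)] $\lambda m$ leaves, or
\item[(S)] $\lambda m$ disjoint bare paths of length $10$ whose middle vertices are all sinks or all sources, or
\item[(P)] disjoint directed bare paths on $\ell$ vertices which cover all but $m/\ell$ vertices.
\end{itemize}
\end{lemma}
\begin{proof}
If (L) fails, then fewer than $2\lambda m$ vertices have degree other than two, and there are fewer than $2\lambda m$ maximal bare paths. If (S) also fails, then these paths contain $O(\lambda m)$ sinks and sources. Deleting all those vertices leaves $O(\lambda m)$ directed bare paths, which we cut up to get (P).
\end{proof}

\begin{lemma}\label{nohub}
Let $T$ be rooted and have no $\gamma$-hub. Let $T_0$ be a subtree, and let $S\subseteq V(T_0)$ contain every vertex of $T_0$ with a child outside $T_0$. At most $(1-\kappa)|T_0|+|S|\gamma n+|S|^2\Delta$ leaves of $T$ in $T_0$ have their grandparent in $S$.
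\end{lemma}
\begin{proof}
Each such leaf is adjacent to the root of a branch which hangs below a vertex of $S$ and has its root in $T_0$. At most $|S|^2$ of these branches meet $S$, and each contributes at most $\Delta$ leaves. The others are disjoint and lie in $T_0$. Among them the leafy ones have total size at most $|S|\gamma n$, and any other branch $B$ contributes at most $(1-\kappa)|B|$.
\end{proof}

\subsection{Connectors}\label{sec:conn}

In each proof we take a random set $R\subseteq V$ of size $\rho n$, where $1/C\ll\rho$ and $\rho$ is smaller than all other constants. By Chernoff's bound we may assume that $|N^\diamond(u)\cap N^\circ(v)\cap R|\ge\rho s$ for all $u,v,\diamond,\circ$. While we rely on this, only $O(\Delta)$ vertices of $R$ will have been used, so at least $\rho s/2$ vertices of each such set are available. Here and later, the constant in $O(\Delta)$ does not depend on $C$ or $\rho$. Put $\theta=\rho s/2n$.

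\begin{lemma}\label{conn}
For any nonempty $U,U'\subseteq V$ and signs $\diamond,\circ$, some available vertex of $R$ has at least $\theta|U|$ $\diamond$-neighbours in $U$ and at least $\theta|U'|$ $\circ$-neighbours in $U'$.
\end{lemma}
\begin{proof}
The products of these two degrees sum to at least $|U||U'|\rho s/2$.
\end{proof}

If $U$ has linear size, then $\theta|U|$ exceeds any multiple of $\Delta$ that we need.

\begin{lemma}\label{cover}
Let $s=C\Delta\log n$ and $\rho\ll c,\xi$. Let $h$ be embedded and $H\subseteq V$. Suppose that $\cG$ is a family of unembedded branches at $h$, of size at least $|H|/c+\xi n$, and that the root of each $B\in\cG$ has at least $c|B|$ out-leaves. Then we can embed in $R$ the roots of a subfamily of size at most $|H|/c+\xi n$, and assign to each $w\in H$ its own out-leaf of a root whose image sends an edge to $w$.
\end{lemma}
\begin{proof}
Take the branches in turn. Embed the root by Lemma~\ref{conn}, so that it is joined correctly to the image of $h$ and sends edges to a $\theta$-fraction of the unassigned part of $H$. Assign as many of these vertices as its out-leaves allow. Branches whose out-leaves are all assigned have total size at most $|H|/c$. At most $\theta^{-1}\log n+1$ other branches occur before $H$ is exhausted, and their total size is at most $3n/c\rho C\le\xi n$.
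\end{proof}

We need one more device. Let $k=O(\Delta)$, and take branches at a vertex $h$ whose roots have between $2k+\Delta$ and $2k+2\Delta$ out-leaves in all. Sort the branches by their number of out-leaves and pair consecutive ones. This gives $k$ disjoint pairs of leaves, each taken from the two branches of a pair. If we embed the roots while only $O(\Delta)$ vertices are in use, then we can set aside a common out-neighbour of the two parents for each pair of leaves, and regard it as used. We call this a \emph{valve of size $k$}. Either leaf of a pair may take the common neighbour, and the other leaf remains to be embedded.

\section{Almost-spanning trees}\label{sec:almost}

In this section $T$ is rooted and partly embedded. A set $F$ of unembedded vertices \emph{hangs from} a set $S_0$ of embedded vertices if $S_0$ consists of the parents of the components of $T[F]$, and no other neighbour of $F$ is embedded.

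\begin{lemma}\label{almost}
Let $\rho\ll1/K\ll\eta\ll\xi\ll\eps$, and let $F$ hang from at most $1/\xi$ vertices. There is a set $S$ of at most $2K$ vertices, depending only on $T$ and $F$, with the following property. Let $F_2$ be the set of vertices of $F$ whose nearest ancestor in $S$ is their grandparent. Let $W,U\subseteq V\setminus R$ be disjoint unused sets with $|W|\ge|F_2|+\xi n$ and $|U|\ge|F\setminus F_2|+\xi n$. Suppose that $W$ is $\eta$-fair, and that either
\begin{enumerate}
\item[(a)] $U$ is $\eta$-fair, or
\item[(b)] $U$ is $\eps/10$-fair and $(W,U)$, $(U,W)$ and $(U,U)$ are $\eps$-mixing.
\end{enumerate}
Then the embedding extends to $F$, using only $W\cup U$ and at most $2K\Delta$ vertices of $R$.
\end{lemma}

\begin{proof}
Take $1/K\ll\eps_0\ll\eps_1\ll\eta\ll\delta\ll\xi$. Start with $S=S_0$. Repeatedly add a lowest vertex of $F$ which has at least $n/K$ descendants in $F$ not lying below a previously added vertex. Call the vertices of $S$ \emph{seeds}. If $u\in F$ is a child of a seed $x$, its \emph{shrub} consists of $u$ and those descendants of $u$ in $F$ whose nearest ancestor in $S$ is $x$. The shrubs partition $F$, and each has at most $n/K+1$ vertices. We will embed their first levels in $R$, their second levels in $W$, and the rest in $U$.

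\smallskip\noindent\emph{Clusters.}
Apply the regularity lemma to $D[W\cup U]$ with parameters $\eps_0,\eta$, respecting $W$ and $U$. We claim that, after discarding at most a $\delta$-fraction of the clusters on each side, the following hold. The $k_U$ clusters in $U$ are covered by disjoint cycles of the reduced digraph. For each of the $k_W$ clusters $i$ in $W$ and each sign $\diamond$, there is a random $\diamond$-neighbour $g^\diamond(i)$ in $U$ such that, for uniformly random $i$, each cluster is hit with probability at most $(1+\delta)/k_U$.

In case (b), consider the three bipartite graphs of reduced edges from $W$ to $U$, from $U$ to $W$, and from $U$ to $U$. Each has relative minimum degree at least $1/2-\eps/5$, and has an edge between any two sets of that relative size. By Hall's theorem each has a perfect fractional matching between the uniform measures. The third then has a perfect matching, which gives the cycles.

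In case (a) the relative degrees are at least $1/2-\eta'$, where $\eta'=10\eta/\xi$. Take disjoint cycles covering as many clusters of $U$ as possible. The uncovered clusters, if any, induce an acyclic digraph, which has a path from a source $a$ to a sink $b$. If fewer than a $(1-2\eta')$-fraction are covered, some cycle edge $zz'$ has $z\to a$ and $b\to z'$, and we could insert this path. So we may discard the uncovered clusters. K\"onig's theorem now gives fractional matchings of weight $1-O(\eta')$ between $W$ and $U$ in both directions. Discard the clusters of $W$ which are less than $(1-\sqrt{\eta'})$-saturated in either, and normalise. This proves the claim.

For each seed $x$, let $n_x$ be the number of its grandchildren in $F_2$. Choose disjoint random sets $W_x$, each meeting the clusters of $W$ equally, with $|W_x|\ge(1+\xi/4)n_x+\xi n/10K$. We may assume that they are $3\delta$-fair and inherit regularity with parameter $\eps_1$.

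\smallskip\noindent\emph{Cells.}
We treat the seeds from the top down. Suppose that $x$ has just been reached and has image $v$. For $w\in W_x$ and signs $\circ,\diamond$, a \emph{link} for $(w,\circ,\diamond)$ is an available $u\in R\cap N^\circ(v)$ with $w\in N^\diamond(u)$. Let $\pi$ be the distribution of a uniformly random link for a uniformly random triple. Form a digraph on $W_x$ together with $\lceil\pi(u)|W_x|\rceil$ copies of each $u\in R$, each copy having the neighbours of $u$ in $W_x$. There are at most $2|W_x|$ copies, as $|R|\le|W_x|$. Apply the regularity lemma with parameters $\eps_2,\delta$, where $\rho\ll\eps_2\ll1/K$, respecting the clusters and the set of copies. This divides almost all of $W_x$ into $q$ \emph{cells} of equal size, with at most $(1+\delta)q/k_W$ in each cluster.

We embed the shrubs below $x$ one at a time, and stop if some cell or some cluster of $U$ has less than a $\xi/10$-fraction of its vertices unused. Consider a shrub whose top vertex is a $\circ$-child of $x$. Sample all the $g^\diamond(i)$ afresh. For a cell $a$ in the cluster $i$, let $Y_a$ be the set of its unused vertices which, for both $\diamond$, have at least an $\eta/2$-fraction of the unused part of $g^\diamond(i)$ as $\diamond$-neighbours. By inherited regularity, $Y_a$ is at least a $\xi/20$-fraction of $a$ for all but $\delta q$ cells.

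Call $u\in R$ \emph{versatile} if, for each $\diamond$, there are at least $(1/2-10\delta)q$ cells $a$ with $|N^\diamond(u)\cap Y_a|\ge2\Delta$. By fairness and the regularity of the cells, the other vertices have $\pi$-measure at most $\sqrt{\eps_2}$. Fix $\diamond$. By Markov's inequality, for all but $16\sqrt{\eps_2}|W_x|$ vertices $w$, the triple $(w,\circ,\diamond)$ has at least $\rho s/4$ versatile links which are still available. Averaging over $Y_a$ shows that, for all but $2\delta q$ cells $a$, some available versatile $u\in N^\circ(v)$ has $|N^\diamond(u)\cap Y_a|\ge2\Delta$.

To serve both directions at once we use an auxiliary matching, as in the construction of guide sets in~\cite{KM}. In a bipartite graph on two copies of the set of cells, join $a$ to $b$ if some available $u\in R\cap N^\circ(v)$ has $2\Delta$ out-neighbours in $Y_a$ and $2\Delta$ in-neighbours in $Y_b$. All but $2\delta q$ vertices on each side have degree at least $(1/2-10\delta)q$. By K\"onig's theorem there is a matching of size $(1-20\delta)q$. Choose one of its edges $ab$ uniformly at random. Embed the top vertex of the shrub to the corresponding $u$, its out-children in $Y_a$ and its in-children in $Y_b$.

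Send the $\diamond$-children of a second-level vertex in cluster $i$ to $g^\diamond(i)$. Below that, follow the cycles of clusters, forwards for out-children and backwards for in-children (compare~\cite{KMO}). The shrub is tiny compared with a cluster, so this can be done greedily, always choosing vertices that are typical to the unused parts of both adjacent clusters of the cycle.

Given the earlier shrubs, a second-level vertex lands in a given cell with probability at most $(1+30\delta)/q$. A deeper vertex lands in a given cluster with probability at most $(1+30\delta)/k_U$. These expectations leave at least a $\xi/6$-fraction of each cell and cluster unused. Apply \eqref{azuma} with $L=\Delta$ for the cells and $L=2n/K$ for the clusters. With positive probability the process never stops.
\end{proof}

Splitting a fair set at random gives the following.

\begin{corollary}\label{fair}
Let $\rho\ll\eta\ll\xi$. If $F$ hangs from one vertex, and $X\subseteq V\setminus R$ is an unused $\eta$-fair set of size at least $|F|+\xi n$, then $F$ can be embedded using $X$ and $O(\Delta)$ vertices of $R$.
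\end{corollary}

\section{Absorption from switching}\label{sec:abs}

\begin{lemma}\label{absorb}
Let $1/C\ll\gamma,\nu\ll\mu\ll\eps,\kappa$, and suppose that $T$ has no $\gamma$-hub. There is a subtree $T_0$ with at most $4\mu n$ vertices, at most $2/\mu$ of which have neighbours outside $T_0$, such that the following holds. If $A$ is $\mu$-fair, $|A|\ge\kappa n/4$ and $(A,A)$ is $\eps$-mixing, then $T_0$ has an embedding in $A$ such that, if it extends to a subtree with at least $(1-\nu)n$ vertices, then $D$ contains $T$.
\end{lemma}

\begin{proof}
Let $T_0$ be a fan from Lemma~\ref{fans} with $m=\mu n$, together with its apex, and root $T$ at that apex. Take $\lambda$ from Lemma~\ref{slots} for $\ell=100$. Let $S$ consist of the root, the vertices of $T_0$ with a child outside $T_0$, and those with at least $\lambda\kappa\mu n/100$ grandchildren in $T_0$. Delete from $T_0$ the leaves of $T$ whose grandparent is in $S$. By Lemma~\ref{nohub}, at least $\kappa\mu n/2$ vertices remain. Apply Lemma~\ref{slots} to what remains, and discard the $O(\Delta)$ slots that meet $S$ or a child of $S$.

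After reversing all edges of $D$ and $T$ if necessary, we obtain $L\ge\lambda\kappa\mu n/10$ slots of $T$ inside $T_0$ with the following properties. In case (S) their middle vertices are sinks. In case (L) they are out-leaves, their parents are all $\circ$-children for one sign $\circ$, and no vertex is the grandparent of more than $L/10$ of them.

Let $N=|A|$. In this proof the constants in $\Omega(\cdot)$ depend only on $\eps$. Mixing implies that any two vertices of $D$ are joined by $\Omega(N^{j-1})$ walks through $A$ of any fixed length $j\ge3$ and orientation. It also implies:
\begin{itemize}
\item[(E)] if $Y\subseteq A$ and $|Y|\ge(1/2-\eps)N$, then for each $\diamond$ at least $(1/2+\eps)N$ vertices of $A$ have $\eps N$ $\diamond$-neighbours in $Y$.
\end{itemize}
Define an embedding $\phi$ by sending the root to a uniformly random vertex of $A$, and each later vertex to a uniformly random unused vertex of $A$ joined correctly to the image of its parent. The vertices of a path slot are embedded consecutively, and leaf slots are embedded last.

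Let $G\subseteq A$ have size $\Omega(N)$. By fairness, $(1/2-\eps)N$ vertices have $\Omega(N)$ neighbours in $G$ in a given direction. Apply (E) to these, and then fairness again. It follows that, whatever has happened until a vertex is embedded, a given descendant three levels down lands in $G$ with probability $\Omega(1)$. As the root is uniform, every vertex of $T_0$ lands in $G$ with probability $\Omega(1)$.

We will show that, with positive probability, the following holds for all $x,y\in V$ and $\diamond$. If $y$ is unused and at most $2\nu n$ slots have been altered, then we can re-embed at most two unaltered slots so as to use $y$ and release a vertex of $N^\diamond(x)$. This proves the lemma, since the missing vertices of $T$ can then be attached one at a time.

\smallskip\noindent\textbf{Case (S).}
There are $\eps N^2$ edges $pz$ in $A$ with $p\in N^-(y)$ and $z\in N^\diamond(x)$. By convexity there are $\Omega(N^3)$ triples $(p,z,q)$ with $z\in N^\diamond(x)$ and $p,q\in N^-(y)\cap N^-(z)$. The three middle vertices of a slot land on such a triple with conditional probability $\Omega(1)$, and then $y$ can replace $z$. Now apply \eqref{azuma}.

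\smallskip\noindent\textbf{Case (P).}
There are $\Omega(N^6)$ walks $y\leftarrow p_1\to q_1\leftarrow p_2\to q_2\leftarrow p_3\to q_3\leftarrow y$. Writing $\leadsto$ for a directed path of length three, we obtain $\Omega(N^{10})$ directed paths
\[
p_1q_1\leadsto p_3q_3\leadsto p_2q_2,\qquad\text{each of which can be rerouted as}\qquad p_1\,y\,q_3\leadsto p_2q_1\leadsto p_3q_2.
\]
Join such a path for $y$, by a path of length three, to a rerouted path for some $z\in N^\diamond(x)\cap A$. This gives $\Omega(N^{23})$ directed paths on $23$ vertices in which $z$ can be exchanged for $y$ without changing the ends. Each slot contains one with conditional probability $\Omega(1)$, and we apply \eqref{azuma}.

\smallskip\noindent\textbf{Case (L).}
Let $c=\eps/20$. A \emph{half} is a subset of $A$ of size $\lfloor N/2\rfloor$. A vertex \emph{splits} a half $Z$ if it has $cN$ out-neighbours in each of $Z$ and $A\setminus Z$. A pair of vertices is \emph{mixed} if every half is split by one of them. If a vertex does not split $Z$, its out-neighbourhood in $A$ differs from $Z$ or from $A\setminus Z$ in at most $3cN$ vertices.

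For any $p_0\in A$, choose a half $Z$ with at most $\mu N$ vertices outside $N^+(p_0)$. By (E), at least $2\eps N$ vertices $p_2$ have $\eps N$ out-neighbours in each of $Z$ and $A\setminus Z$. By (E) again, at least $2\eps N$ vertices $p_1$ are such that each of the pairs $p_0p_1$ and $p_1p_2$ lies in $N^\circ(g)$ for $\eps N$ vertices $g\in A$. One of these two pairs is mixed, since otherwise $N^+(p_2)\cap A$ would be within $14cN$ of $Z$ or $A\setminus Z$. Hence $\Omega(N)$ vertices $g\in A$ have $\Omega(N^2)$ mixed pairs in $N^\circ(g)\cap A$. Call them \emph{good}. If $g$ is good, every half is split by $\Omega(N)$ vertices of $N^\circ(g)\cap A$.

For each $(x,\diamond)$ fix a half $Z_{x,\diamond}$ with at most $\mu N$ vertices outside $N^\diamond(x)$. The \emph{test sets} are the sets $N^-(y)\cap A$, and the sets of vertices of $A$ which split a given $Z_{x,\diamond}$. Weight each $g\in V(T_0)$ by the number of slots of which it is the grandparent.

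Suppose that $g$ is embedded before $g'$. With probability $\Omega(1)$, $\phi(g)$ is good. Given this, (E) shows that with probability $\Omega(1)$ the set $N^\circ(\phi(g))\cup N^\circ(\phi(g'))$ has at least $(1/2+\eps/2)N$ vertices in $A$. It then has $\Omega(N)$ vertices in every test set. Pairs of distinct vertices have total product weight $\Omega(L^2)$. So, with probability $\Omega(1)$, pairs of total weight $\Omega(L^2)$ succeed in this way. In that event, for every test set $G$, the conditional probabilities that the parent of a slot lands in $G$ sum to $\Omega(L)$. By \eqref{azuma} we can therefore embed everything except the slots so that each test set contains the parents of $\Omega(L)$ slots. Split the slots at random into two batches, both of which retain this property.

Embed the first batch. For each $(x,\diamond)$, with high probability $\Omega(L)$ of its slots land in $N^\diamond(x)$ and have a parent that splits $Z_{x,\diamond}$. Hence at least $cN/2$ vertices of $A\setminus Z_{x,\diamond}$ can each replace $\Omega(L)$ of these slots. Together with $N^\diamond(x)\cap A$, they form a set $Z'$ of size at least $(1/2+c/3)N$. Now embed the second batch. For each $y$, with high probability $\Omega(L)$ of its slots land in $Z'$ and have their parent in $N^-(y)$. We may thus put $y$ in place of some $z\in Z'$, and then, if $z\notin N^\diamond(x)$, put $z$ in place of a vertex of $N^\diamond(x)$. By \eqref{azuma}, all these events hold simultaneously.
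\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonext}]
Take $\rho\ll\gamma\ll1/K\ll\eta\ll\xi\ll\nu\ll\mu\ll\eps,\kappa$. Let $T_0$ be given by Lemma~\ref{absorb}, and root $T$ in it. Extend $T_0$ to a subtree $T_1$ with $(1-3\xi)n$ vertices, and let $F=V(T_1)\setminus V(T_0)$. Take $S$ and $F_2$ from Lemma~\ref{almost}. By Lemma~\ref{nohub}, $F_2$ contains at most $(1-2\kappa/3)n$ leaves of $T$. Each of its other vertices has a child outside $F_2$, so $|F_2|\le(1-\kappa/3)n$.

Partition $V$ at random into $R$, $W$ and $A$, with $|W|=|F_2|+\xi n$. By Lemma~\ref{sample}, we can embed $T_0$ in $A$ as in Lemma~\ref{absorb}. The unused part $U$ of $A$ satisfies Lemma~\ref{almost}(b) with $\eps^2/50$ in place of $\eps$. So the embedding extends to $T_1$, and $D$ contains $T$.
\end{proof}

\section{Trees with a hub}\label{sec:hub}

The children of a hub may have both in-leaves and out-leaves, so we need candidates for them whose two neighbourhoods can be steered together. Call a pair $u,u'$ of distinct vertices \emph{diverse} if $|N^\diamond(u)\cup N^\circ(u')|\ge(1/2+\beta)n$ for all four choices of signs.

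\begin{lemma}\label{diverse}
If $\beta>0$ is a small enough absolute constant, then $D$ has at least $\beta n^2$ ordered diverse pairs.
\end{lemma}
\begin{proof}
Let $\beta\ll\tau\ll1$. Say that $u$ \emph{sees} $S$ if one of its neighbourhoods has at most $\tau n$ vertices outside $S$. We first show that, if $|S|\le(1/2+\tau)n$, then at least $\tau n$ vertices do not see $S$.

Suppose not. Let $P$ and $Q$ be the sets of vertices that see $S$ through their out- and in-neighbourhoods, respectively. Counting edges at $V\setminus S$ gives $|P|,|Q|\le(1/2+O(\tau))n$. So, up to $O(\tau n)$ vertices, $P$ and $Q$ bisect $V$, as do $S$ and its complement. For all but $O(\tau n^2)$ pairs $(u,w)\in P\times Q$, the statements $w\in S$, $uw\in E(D)$ and $u\in S$ are equivalent. However, if $S$ contains a fraction $a$ of $P$, then it separates a fraction $a^2+(1-a)^2-O(\tau)>1/3$ of these pairs. This is a contradiction.

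Now suppose that the lemma fails. All but $\sqrt\beta n$ vertices are \emph{typical}, meaning that they lie in at most $\sqrt\beta n$ diverse pairs. In a pair that is not diverse, some neighbourhood of one vertex is within $2\beta n$ of some neighbourhood of the other, and both have size below $(1/2+\beta)n$. By the first part, both neighbourhoods of a typical vertex are this small.

Fix a typical $u_0$, with neighbourhoods $S_1$ and $S_2$. Choose a typical $u_1$ not seeing $S_2$ and a typical $u_2$ not seeing $S_1$, so that no two of $u_0,u_1,u_2$ are diverse. Up to $O(\beta n)$ vertices, the neighbourhoods of $u_1$ must be $S_1$ and a set $S_3$, and those of $u_2$ must be $S_2$ and $S_3$. The three sets differ pairwise in at least $\tau n/2$ vertices. All but $O(\sqrt\beta n)$ vertices are diverse with none of $u_0,u_1,u_2$, and the neighbourhoods of such a vertex are within $O(\beta n)$ of two different sets $S_i$. Let $c_i$ be the proportion of these vertices that use $S_i$. Then $\sum c_i=2$, and $c_i\le1-\tau/2$ by the first part.

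The function $\psi=\sum c_i1_{S_i}$ has mean at most $1+O(\beta)$. On average it is within $O(\sqrt\beta)$ of $(d^++d^-)/n\ge1$. Thus $|\psi-1|$ has mean $O(\sqrt\beta)$. But each of the possible values $0$, $c_i$, $2-c_i$ and $2$ of $\psi$ differs from $1$ by at least $\tau/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hub}]
Fix absolute constants $\kappa\ll\beta_1\ll\beta$, and take $\rho\ll\mu\ll\xi\ll\gamma,\kappa$. Let $h$ be the hub. After reversing all edges if necessary, there is a family $\cG$ of leafy branches, of size at least $\gamma n/4$, whose roots are $\circ$-neighbours of $h$ for one sign $\circ$ and have at least as many out-leaves as in-leaves. Each branch has at most $2\Delta$ vertices. Below, its \emph{leaves} are those adjacent to its root, and its \emph{other vertices} are the rest, excluding the root.

By Lemma~\ref{diverse} and averaging, some $N^\circ(v)$ contains $2\beta sn$ ordered diverse pairs, and hence $10\Delta$ disjoint ones. Embed $h$ to $v$, and reserve the union $M$ of these pairs for roots. Choose disjoint subfamilies $\cG_0,\cG_1,\dots,\cG_J,\cG_*$ of $\cG$ whose sizes are, up to $2\Delta$, equal to $\mu n,N_1,\dots,N_J,N_J$. Here $N_1=\gamma n/8$, $N_{j+1}=\sqrt\kappa N_j$, and $J$ is least with $N_J\le\mu^2n$.

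\smallskip\noindent\emph{Step 1: the absorber.}
Say that two vertices \emph{overlap} if their out-neighbourhoods have intersection at least $\beta_1n$ and union at least $(1/2+\beta_1)n$. Greedily choose up to $\Delta$ disjoint overlapping pairs in $M$, and discard the diverse pairs that they meet. We will give each branch of $\cG_0$ its own pair, weighted by the number of out-leaves of the branch, and define sets $Z_\pm$ and $E_\pm$.

If we found $\Delta$ overlapping pairs, use these, and let $Z_+=Z_-=V$. At least $\beta_1n/2$ vertices are common out-neighbours of a $\beta_1/2$-fraction of the pairs by weight. Divide them equally into $E_+$ and $E_-$.

Otherwise, use diverse pairs. No two vertices of the remaining diverse pairs overlap. Let $Z_+$ be a set of $\lfloor n/2\rfloor$ out-neighbours of one of them, and let $Z_-=V\setminus Z_+$. Each of their out-neighbourhoods is within $3\beta_1n$ of $Z_+$ or of $Z_-$, and each diverse pair has one member of each kind. Let $E_i$ be the set of vertices of $Z_i$ which are out-neighbours of the $Z_i$-member of at least half of the pairs by weight. Then $|E_i|\ge n/3$.

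In both cases, call $(x,\diamond)$ \emph{$i$-friendly} if $|N^\diamond(x)\cap Z_i|\ge\beta n/5$. Every $(x,\diamond)$ is $i$-friendly for some $i$. For each $i$, every diverse pair has a member $u$ for which both $(u,+)$ and $(u,-)$ are $i$-friendly.

Using further branches of $\cG$, first build a valve of size $2\Delta$. Embed each pair of roots to a diverse pair $u_+,u_-$ such that $(u_i,+)$ is $i$-friendly. Give half of the common neighbours to each side, and embed the remainder of these branches greedily. Next, embed the root of each branch of $\cG_0$ to a random member of its pair, its out-leaves to random unused out-neighbours, and the remainder greedily. These random leaves and greedy choices avoid $R\cup M$. By \eqref{azuma} we may assume:
\begin{itemize}
\item[(A)] if $y\in E_i$ and $(x,\diamond)$ is $i$-friendly, then at least $\beta_1^2\mu n/100$ out-leaves of $\cG_0$ lie in $N^\diamond(x)$ and have their parent in $N^-(y)$.
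\end{itemize}

\smallskip\noindent\emph{Step 2: most of the tree.}
Reserve unused sets $E'_i\subseteq E_i\setminus(R\cup M)$ of size $(1-\sqrt\kappa)N_J/2$. Let $F$ be the union of all branches at $h$ not yet allocated. Partition the unused vertices outside $R\cup M\cup E'_+\cup E'_-$ at random into $W_0,\dots,W_{J+1}$, with $|W_0|=|F|+\xi n$ and $|W_j|=N_j$ for $j\ge2$. Embed $F$ using $W_0$, by Corollary~\ref{fair}.

For $j=1,\dots,J$ in turn, let $X$ be the set of unused vertices of $W_0\cup\dots\cup W_j$. Counting the unembedded vertices shows that $|X|=N_j\pm2\rho n$. We will embed the roots of $\cG_j$, and all but $2\kappa|X|$ of its leaves into $X$. The remaining at most $4\kappa N_j$ vertices of $\cG_j$ go greedily into $W_{j+1}$. Inductively, $X$ differs from $W_j$ in at most $10\sqrt\kappa N_j$ vertices. So, with $\delta=100\sqrt\kappa$, the set $X$ is $\delta$-fair, and each of the four unions for a diverse pair has density at least $1/2+\beta-\delta$ in $X$.

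We first place the leaves fractionally, one branch at a time. Let $f$ be the current load on $X$, with mean $\bar f\le1+\kappa$, and let $\kappa'=\kappa^2/10$. Let $X_0$, $X_1$ and $X_2$ consist of the least loaded $\kappa'|X|$, $(1-\beta)|X|/2$ and $(1/2+2\delta)|X|$ vertices, and let $f_i$ be the maximum of $f$ on $X_i$. Comparing $f$ with $\max(f,f_0)$ gives
\begin{align*}
\bar f+2\kappa'&\ge\frac{1-\beta}2f_0+\Big(\frac\beta2+2\delta\Big)f_1+\Big(\frac12-2\delta\Big)f_2\\
&\ge(1-4\delta)\frac{f_0+f_2}2+4\delta f_1.
\end{align*}
There are two options for the next root. Lemma~\ref{conn} gives one with $\Delta/\kappa'$ out-neighbours in $X_0$, and by fairness it has as many in-neighbours in $X_2$. Alternatively, one member of an unused diverse pair has $\beta|X|/5$ neighbours in $X_1$ in each direction. Spread the out-leaves and the in-leaves uniformly over these neighbours. Since out-leaves are in the majority, one of the two options places the leaves at average load at most $\bar f+2\kappa'$.

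No load rises by more than $2\kappa'$ in this step. Hence $\sum(f-\bar f)^2$ grows by at most $6\kappa'$ per leaf, and ends below $\kappa^2|X|$. The total load in excess of $1$ is then at most $2\kappa|X|$. Integrality of bipartite matchings gives the required embedding.

\smallskip\noindent\emph{Step 3: balancing.}
Only $\cG_*$ and some leaves of the valve remain. The set $H$ of unused vertices outside $E_+\cup E_-$ has size at most $2\sqrt\kappa N_J$. By Lemma~\ref{cover}, assign $H$ to leaves of a subfamily of $\cG_*$ of size at most $7\sqrt\kappa N_J$. Whenever we embed a root of $\cG_*$, we embed the other vertices of its branch greedily in $W_{J+1}$. If an assigned vertex is ever taken as an image, its assignment is cancelled.

Call a leaf \emph{vacant} if its parent is embedded but it is neither embedded nor assigned. If it needs a vertex of $N^\diamond(x)$, give it a \emph{side} $i$ for which $(x,\diamond)$ is $i$-friendly. A valve leaf below $u_i$ gets side $i$. Let $\Phi_i$ be the number of unused vertices of $E_i$ minus the number of vacant leaves with side $i$. Then $\Phi_++\Phi_-$ is the size of the unprocessed part of $\cG_*$, and at present $|\Phi_+-\Phi_-|\le20\sqrt\kappa N_J$.

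Process each remaining branch $B$ as follows. Take $i$ with $\Phi_i$ largest, embed the root to a member of an unused diverse pair which is $i$-friendly in both directions, and give its leaves side $i$. Each vertex of $B$ lowers exactly one of $\Phi_\pm$ by one, and at least $(1-\kappa)|B|$ of them lower $\Phi_i$. Thus
\[
|\Phi_+-\Phi_-|\le\max\{(1-2\kappa)(\Phi_++\Phi_-),\,2\Delta\}
\]
throughout. At the end $\Phi_+=-\Phi_-$ has absolute value at most $\Delta$, and resetting the valve makes both zero.

Embed the assigned leaves. At most $2\mu^2n$ vacant leaves remain, and we can pair those of side $i$ with the unused vertices of $E_i$. For each such pair, (A) lets the unused vertex replace a new leaf of $\cG_0$ whose image suits the vacant leaf.
\end{proof}

\section{Extremal digraphs}\label{sec:ext}

\subsection{Types}

A \emph{$(\beta,\eps)$-structure} gives each $v\in V$ a \emph{type} $(x(v),y(v))\in\{\pm1\}^2$. Writing $X_i=\{v:x(v)=i\}$ and $Y_i=\{v:y(v)=i\}$, we require the following.
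\begin{itemize}
\item Each $X_i$ and $Y_i$ has size $(1/2\pm\eps)n$.
\item Each $v$ has $n/5$ out-neighbours in $X_{y(v)}$ and $n/5$ in-neighbours in $Y_{x(v)}$.
\item There is a set $\cT=-\cT$ of two or four types, and for each $\tau\in\cT$ a \emph{pool} $Q_\tau$ of at least $\beta n$ vertices of type $\tau$. All but $\eps n$ vertices lie in pools. Each pool vertex $v$ sends edges to all but $\eps n$ vertices of $X_{y(v)}$, and receives edges from all but $\eps n$ vertices of $Y_{x(v)}$.
\end{itemize}
Opposite types occur equally often, up to $O(\eps n)$.

It suffices to prove the conclusion of Theorem~\ref{ext} for digraphs with a $(\beta,\eps)$-structure, where $\eps,\gamma\ll\beta$. Indeed, if $D$ is $\eps_0$-extremal, there are sets $Y_+$ and $X_-$ of size $\lfloor n/2\rfloor$ with $e(Y_+,X_-)=O(\eps_0n^2)$. Let $Y_-$ and $X_+$ be their complements. By the degree condition, all but $O(\eps_0n^2)$ pairs in each $Y_i\times X_i$ are edges. So all but $O(\sqrt{\eps_0}n)$ vertices miss at most $\sqrt{\eps_0}n$ of these edges, and we relabel the others according to the majority of their neighbours. Let $\eps_1$ be suitable for $\beta=1/3$, and take $\eps_0\ll\eps_1$. If some type has fewer than $\eps_1n/10$ vertices, we have a $(1/3,\eps_1)$-structure with two pools. Otherwise we have an $(\eps_1/20,O(\sqrt{\eps_0}))$-structure with four.

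Fix such a structure, and constants
\[
1/C\ll\rho\ll\eps,\gamma\ll\xi\ll\zeta\ll\eta\ll\mu\ll1/K\ll\lambda\ll1/\ell\ll\beta.
\]
We may assume that $R$ avoids the pools. The notation $O(1)$, and the constants in $O(\eps n)$, $O(\xi n)$ and $O(\zeta n)$, may depend on $\eta$ and the constants to its right.

We give types to the vertices of $T$ while embedding some of them. An embedded vertex has the type of its image. An unembedded vertex has a type in $\cT$, and has $O(1)$ embedded neighbours, all in pools. Each edge $t\to u$ with an unembedded end satisfies $y(t)=x(u)$. A vertex $w\in V$ \emph{fits} an unembedded sink if all neighbours of that sink are embedded in $N^-(w)$.

\begin{lemma}\label{finish}
Suppose all of $T$ is typed. Let $\cS$ be an independent set of unembedded vertices of degree at most two. Suppose that, for each $\tau\in\cT$, the unused vertices of $Q_\tau$ outnumber the unembedded vertices of type $\tau$ outside $\cS$ by at least $\xi n$. Then $D$ contains $T$ in each of the following cases.
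\begin{enumerate}
\item[(a)] $\cS$ consists of sinks, $\sum_Tx=\sum_Vx$, and each unused $w$ fits $2\eps n$ vertices $t\in\cS$ with $x(t)=x(w)$.
\item[(b)] The vertices of $\cS$ have disjoint neighbourhoods, all unused vertices lie in pools, and each type has equally many unused and unembedded vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed the vertices outside $\cS$ greedily in their pools, from the top down. Divide $\cS$ and the unused vertices into classes, according to $x$ in (a) and to type in (b). Each class gives a balanced bipartite graph of possible images. In it, a vertex of $\cS$ has at most $2\eps n$ non-neighbours, and an unused vertex has at least $2\eps n$ neighbours. (In (b) it has at most $2\eps n$ non-neighbours among at least $\xi n$.) Hall's theorem completes the embedding.
\end{proof}

The \emph{sign} of a type $(x,y)$ is $xy$. Let $\sigma_0=1$ if $(1,1)\in\cT$, and $\sigma_0=-1$ otherwise. A typing of a fan is \emph{natural} if all types have sign $\sigma_0$, all tops have the same type, and $y(t)=x(u)$ on each edge $t\to u$ inside the fan. There are two natural typings, and they are negatives of each other. The \emph{value} of a typed set is the sum of $x$ over its vertices, omitting those embedded in $R$. Let $\omega(F)$ be the absolute value of the value of a naturally typed fan or branch $F$. Thus $\omega(F)$ is $|F|$ if $\sigma_0=1$, and is the difference between the sizes of its bipartition classes otherwise.

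A branch $B$ is \emph{rich} if its root is adjacent to at least $\zeta|B|$ leaves in $B$ and $\omega(B)\ge\zeta|B|$. A vertex is \emph{rich} if its rich branches have total size at least $\zeta n$. Counting the first three levels shows that
\begin{equation}\label{children}
\begin{gathered}
\text{the root of a branch $B$ has at most $(|B|+\omega(B))/2$ children,}\\
\text{and at most $(1+\zeta)|B|/2$ if $B$ is not rich.}
\end{gathered}
\end{equation}

A vertex of $D$ is \emph{free} if it is neither used nor reserved. We will maintain:
\begin{itemize}
\item[(F)] each pool has $\xi n$ free vertices, and each vertex of $D$ has, in each direction, $\xi n$ free neighbours in some pool.
\end{itemize}
By (F) and Lemma~\ref{conn}, the following operations are available.
\begin{itemize}
\item We can \emph{settle} a typed vertex, that is, embed it in its pool.
\item If the parent of $t$ is embedded, we can make $t$ a \emph{connector}. This means embedding or re-embedding $t$ in $R$, either joined correctly to one embedded child, or with its children in one direction embedded in a chosen pool.
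\item If $t$ has no embedded parent, we can make it a \emph{hinge}. This means embedding $t$ in $R$ so that each of its children in a chosen direction can go to either pool of sign $\sigma_0$.
\end{itemize}
The other children of a connector or hinge are embedded in whichever pool (F) provides for their direction. The vertices below them receive consistent types of sign $\sigma_0$.

Suppose that a naturally typed subtree has top $t$, that the parent of $t$ is embedded, and that nothing below $t$ is embedded. Let its two fans at $t$ have values $m^+$ and $m^-$. Make $t$ a connector so that the fan of larger absolute value gets a non-positive value. The absolute value of the other fan cannot increase: with two pools its new typing is natural, and with four pools its old absolute value was its size. So the new value of the subtree lies in $[-|m^+|-|m^-|,0]$. We call this \emph{reversing} the subtree.

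\subsection{Adjusting the value}

The next lemma is where the bound $\Delta+\log n$ comes from. By symmetry it also holds for negative values.

\begin{lemma}\label{adjust}
Let $P$ consist of one or two naturally typed fans with a common embedded apex $h$, and let $P$ have value $m>0$. Suppose there is a set of $O(1)$ \emph{pins} which includes every vertex of $P$ with a child outside $P$, and every embedded vertex of $P$ other than the tops. Let $\eta m\le m'\le(1-\eta)m$. Provided (F) holds throughout, we can change the value of $P$ to $m'+O(\Delta)$, using $O(\Delta)$ vertices of $R$ and doing nothing to the pins except settling them.

At most $|P|+\zeta n$ vertices are used or reserved in doing so. If $T$ has no rich vertex, this number is at most $(1/2+\eta)|P|+O(\zeta n)$.
\end{lemma}

\begin{proof}
We may assume that $m\ge\Delta$. We keep a set of \emph{nodes}, which contains $h$ and the pins and is closed under taking lowest common ancestors. Nodes are settled when they are created. The \emph{skeleton} is the smallest subtree containing the nodes, and the components of $P$ outside it are \emph{twigs}. A \emph{block} is a node, or a path forming a component of the skeleton minus the nodes, together with the twigs attached to it. Parts of $P$ will become \emph{spent}. These will be twigs at nodes or whole path blocks, and they are left out of all later blocks.

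\begin{claim}\label{gadget}
Let $r\in\mathbb N$. A block of value at least $20r$ contains one of the following \emph{gadgets of scale $r$}.
\begin{itemize}
\item A \emph{bunch}: a family of branches below one vertex and off the skeleton, of total value in $[r,2r]$. Each has value in $[1,r]$, and the absolute values of its two fans sum to at most $2r$.
\item A \emph{stretch}: a skeleton path on at least $20$ vertices, with its twigs, of value in $[20r,21r]$. Each end has, with its twigs, value in $[1,r]$, and the absolute values of these twigs sum to at most $2r$.
\end{itemize}
\end{claim}
\begin{proof}
For a vertex $t$ of the block, let $p(t)$ be the sum of the positive values of the unspent branches that hang below $t$ off the skeleton. If some $t$ has $p(t)\ge r$, take a lowest one. Its branches have value at most $r$, and a minimal family of positive ones with total at least $r$ is a bunch. Otherwise the block is a path block, in which each path vertex has, with its twigs, value at most $r$. A minimal subpath of value at least $20r$ is then a stretch. The bounds $2r$ hold because, at the vertices concerned, the negative branches cannot outweigh the positive ones.
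\end{proof}

On choosing a gadget, we make the apex of the bunch, or the two skeleton vertices adjacent to the stretch, into nodes. This adds at most four blocks. A \emph{move} in a bunch reverses one of its branches, and lowers the value by at least the value of that branch and at most $3r$. The one \emph{move} in a stretch negates all types except at the two ends and their twigs, settles the second and penultimate vertices, and makes both ends connectors. It lowers the value by between $30r$ and $50r$. Different moves do not interfere.

\smallskip\noindent\emph{Step 1: preparing the fine scales.}
If $m<\Delta^{21}$, skip this step and put $P^*=\emptyset$. Otherwise we first find a subtree $P^*$ whose value has absolute value at least $m/\Delta^{10}$, and in which the subtree formed by any vertex and its descendants has absolute value at most $3m/\Delta^9$. If some branch off the skeleton has absolute value at least $m/\Delta^{10}$, take a minimal one. If not, take a minimal subpath of a path block which has, with its twigs, value at least $m/\Delta^{10}$. Make the one or two neighbours of $P^*$ nodes, and declare $P^*$ spent.

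Inside $P^*$ we use a separate set of nodes, which are not settled. Negating values if necessary, choose one gadget of each scale $r_i=\lfloor0.99^im/\Delta^{20}\rfloor$, for all $i\ge0$ with $r_i\ge1$. The \emph{keys} are the top of $P^*$, the bottom of its path if it has one, the apexes of bunches and the ends of stretches. Before choosing each gadget, make every vertex within distance seven of a key, and outside the earlier gadgets, into a node. This keeps the keys of the new gadget at distance at least seven from the old ones. There are $O(\log n)=O(\Delta)$ keys, and so at most $\Delta^9$ blocks. Some block therefore has value at least $m/2\Delta^{19}\ge20r_0$, as Claim~\ref{gadget} requires.

Now retype $P^*$ from the top down, as follows.
\begin{itemize}
\item For a bunch with apex $t$, settle the grandparent of $t$. Make $t$ a hinge for a direction carrying at least half the value of the bunch, and make its parent a connector. Reserve images in both pools for the roots of the branches of the bunch in that direction.
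\item For a stretch, settle its two neighbours, and reserve the vertices needed for its move.
\item At the bottom of the path of $P^*$, settle the parent and use a connector to reach the node below.
\end{itemize}
Since the keys are far apart, the rest of the retyping can only negate a gadget as a whole. Each gadget now has two settings, whose values differ by some $c_i\in[r_i,50r_i]$, and the settings can be chosen independently. As $c_i\le\sum_{j>i}c_j+O(\log n)$, the possible values of $P^*$ come within $O(\log n)$ of every point of some interval $[m^*,m^*+r_0]$.

Deleting the $O(\Delta)$ connectors and hinges and their children cuts $P^*$ into naturally typed parts. Up to $O(\Delta^2)$, its value is thus a signed sum of $O(\Delta^3)$ of the original subtree values. Hence $|m^*|=O(m/\Delta^6)$.

It remains to lower the value of $P\setminus P^*$ to $m''+e$, where $m''=m'-m^*-r_0$ and $0\le e\le e_0:=\max\{m/\Delta^{21},200\}$. If this step was skipped, put $m''=m'$. Below, $e$ denotes the current excess over $m''$, and we stop as soon as $e\le e_0$. Let $q$ be $10^4$, plus the present number of blocks, plus four for each gadget chosen from now on.

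\smallskip\noindent\emph{Step 2: constant precision.}
While $e>\eta m/100q$, choose a gadget of scale $r=\lfloor\min\{e,\eta m/q\}/100\rfloor$. Make its moves until the value has fallen by at least $r$, and declare the altered part spent. The value falls by at most $50r\le e/2$. Altered parts have non-positive value, so the unspent value is at least $\eta m/2$, and the gadget exists.

This step ends after $O(1)$ gadgets. Indeed, while $e>\eta m/q$ it falls by at least $\eta m/200q$ each time, and the harmonic series diverges. After that, $eq$ falls by a constant factor each time.

\smallskip\noindent\emph{Step 3: polynomial precision.}
In each round, choose $200$ gadgets of scale $\lfloor e/100\rfloor$ and declare them spent. Their moves would together lower the value by at least $e$, and each lowers it by at most $e/2$. Prepare all these moves, make them in decreasing order of effect for as long as the total is at most $e$, and discard the rest. If $j$ moves are made, then $2\le j\le200\Delta$, and $e$ is replaced by at most $e/j$.

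Thus $e\le\eta m/100q$ continues to hold, the value spent over all rounds is less than $\eta m/4$, and the gadgets exist. The product of the numbers $j$ over all rounds but the last is at most $\Delta^{21}$. Since $j/\log j=O(\Delta/\log\Delta)$, their sum is $O(\Delta)$. So we use $O(\Delta)$ vertices of $R$ in all.

Finally, apart from $O(\Delta\log n)\le\zeta n$ vertices, we have only placed the children of the roots of branches in bunches from Steps 2 and 3. There are $O(1)$ bunches in Step 2, and those in Step 3 have total value at most $\eta|P|$. The stated bounds follow from \eqref{children}.
\end{proof}

A \emph{piece} is a union $P$ of one or two fans with a common apex, in which $O(1)$ vertices have children outside $P$. A fan is \emph{inner} if its apex and the parent of its apex lie in $P$, and it consists of its tops and all their descendants in $P$.

\begin{corollary}\label{coarse}
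Suppose that there are two pools. Let $P$ be a naturally typed piece with an embedded apex, whose lower attachments have not yet been made, and in which only tops are embedded. If each inner fan has $\omega\le M$, then the value of $P$ can be brought within $2\eta M+O(\Delta)$ of any number between $0$ and its present value. The bounds on the vertices used are as in Lemma~\ref{adjust}.
\end{corollary}
\begin{proof}
Say the value is positive. Reverse the positive components of $P$ one at a time until the value is at most the target. Let $u$ be the top of the last one. The value required of this component lies between its old and new values, and so between $0$ and one of them. Keep the corresponding version, and settle $u$ if necessary. Up to an error of one, we now face the same problem for the descendants of $u$ in $P$. Repeat the argument once. We are left with two inner fans, of total absolute value at most $2M$, and Lemma~\ref{adjust} applies to them. The vertices used in the reversals are counted by \eqref{children}, as all but $O(1)$ of the reversed subtrees are branches of $T$.
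\end{proof}

\subsection{Trees with a rich vertex}

Suppose that $h$ is rich. It has at least $\zeta^2n\ge\gamma n$ leaves at distance two, so $s=C\Delta\log n$. After reversing all edges if necessary, there is a family $\cG$ of rich branches, of size $N=\zeta n/5+O(\Delta)$, whose roots are joined to $h$ in the same direction and have at least $\zeta|B|/2$ out-leaves each. Let $\cS$ be the set of these out-leaves. Each branch has size at most $\Delta/\zeta$.

Root $T$ at $h$, and take a random set $A\subseteq V\setminus R$ of size $N-2\xi n$. Make $h$ a hinge, and reserve $\Delta$ candidates for roots in each pool of sign $\sigma_0$. Using branches of $\cG$, build a valve of size $40\Delta/\zeta$, in which paired roots have opposite types, and set it evenly. For $i=\pm1$, take a further subfamily $\cG_i$ of size $\xi n$ and embed its roots with $y=i$. Type all these branches naturally. By Corollary~\ref{fair}, embed the branches outside $\cG$ while avoiding $A$ and the candidates.

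Let $H$ be the set of unused vertices $w$ that fit fewer than half of the members of $\cS$ in $\cG_{x(w)}$. Each root misses at most $\eps n$ vertices, so $|H|\le4\eps n$. By Lemma~\ref{cover}, assign $H$ to leaves of a further subfamily of size at most $\xi n$. Embed that subfamily completely, using the assigned vertices where they are still unused and choosing greedily otherwise. Postpone, however, the at most $2\Delta$ leaves assigned to candidates, and give them the types of those candidates for now.

Type each remaining branch of $\cG$ independently, as follows. Choose a sign with probability proportional to the size of its pools. The root gets sign $\sigma_0$, all other vertices get the chosen sign, and we take one of the two consistent typings uniformly. A non-root vertex then has type $\tau$ with probability $|Q_\tau|/n+O(\eps)$. By \eqref{azuma}, we may assume that $\sum_Tx-\sum_Vx=O(\xi n)$, and that each pool has $\beta\zeta N/3$ more unused vertices than are required outside $\cS$. We may also assume that the naturally typed branches of positive value have total size at least $\beta N/2$, and likewise for negative value.

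Since $\omega(B)\ge\zeta|B|$, negating naturally typed branches of total size $O(\xi n)/\zeta$ brings $|\sum_Tx-\sum_Vx|$ below $2\Delta/\zeta$. Embed the remaining roots to candidates. Embed each postponed leaf to its assigned vertex if that is unused, and greedily otherwise. This changes the sum by at most $4\Delta$. The difference is even, so resetting the valve makes it zero. All of $H$ is now used, and Lemma~\ref{finish}(a) applies to the unembedded members of $\cS$.

\subsection{Units}

From now on $T$ has no rich vertex, and we may take $s=C\Delta\le n/\log n$. Apply Lemma~\ref{slots} to $T$.

\begin{lemma}\label{units}
After possibly reversing all edges, we can root $T$ and find $K$ disjoint fans, called \emph{units}, with the following properties. Each has between $\mu n$ and $4\mu n$ vertices, at most $2/\mu$ of which have children outside it, and contains $\lambda\mu n/20$ slots. In case (L) these slots are out-leaves, and neither they nor their parents are tops. In case (S) their middle vertices are sinks. Moreover, one of the following holds.
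\begin{itemize}
\item All tops of units are children of the root, in the same direction.
\item Each unit has one top, and the apexes are distinct non-root vertices outside the units.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{fans} with $m=\mu n$. At least $\lambda/6\mu$ of the fans contain $\lambda\mu n/3$ slots. If $2K$ of them share their apex and direction, take these. Otherwise choose many with distinct apexes, and add each apex to its fan to form a subtree. Each subtree has its top, or the parent of its top, in at most three others. So among a seventh of them this never happens. As $\mu\ll1/K$, we can choose $2K$ of those whose tops either share their parent and direction, or have distinct non-root parents. When there is a common apex, re-root $T$ there.

In case (L), call a leaf \emph{deep} if neither it nor its parent is a top. Consider a component $B$ of a unit which is a branch of $T$ and is not rich. The number of leaves adjacent to its root is at most $\zeta|B|+1$ plus its number of deep leaves. Indeed, this is immediate unless $\omega(B)<\zeta|B|$. In that case $\sigma_0=-1$, and the bound follows by matching each non-leaf vertex at even positive depth with one of its children. Rich branches contribute at most $\zeta n$ leaves, and the remaining components contribute $O(\Delta)$ leaves that are not deep. Each unit therefore has $\lambda\mu n/7$ deep leaves. Keep $K$ units for which the majority direction of these is the same.
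\end{proof}

We can prescribe the type of the tops of each unit, among the two types of sign $\sigma_0$. In the first case of Lemma~\ref{units}, we make the root a hinge. In the second, we embed the root and the tops in pools, and later make each apex a connector.

Call the root, the apexes of the units and the vertices of the units \emph{anchors}. Group the other vertices according to their nearest ancestor that is an anchor. This gives at most $3K/\mu$ pieces. We always treat pieces and apexes from the top down, first settling the vertex above them if necessary.

\begin{lemma}\label{two}
Suppose that there are two pools, that two units have been typed naturally and possibly partly embedded, and that $O(\eps n)$ further vertices are reserved. Suppose also that these two units are not among the three with largest $\omega$. Then we can type the rest of $T$ so that $\sum_Tx=O(\Delta)$, with every embedded vertex in a pool apart from $O(\Delta)$ in $R$, and with (F) holding.
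\end{lemma}
\begin{proof}
Set aside the three units with largest $\omega$. Type the other units naturally in turn, each with value opposing the running total. The final total $m_0$ is, in absolute value, at most twice the value of $\omega$ on any unit set aside. Type these three so that their values oppose $m_0$, and regard them as further pieces. Let $M$ be the maximum of $\omega$ over the inner fans of all pieces, or $0$ if there are none.

Suppose first that $M\ge\Delta$, and that it is attained by a fan $F$ with apex $f$ in the piece $P_0$. Let $g$ be a lowest vertex of $F\cup\{f\}$ that is the apex of an inner fan with $\omega\ge M/100$. We find disjoint fans $F_1$ and $F_2$ with
\[
M/100\le\omega(F_2)\le\omega(F_1)/2\le M,
\]
whose natural typings can be prescribed independently.
\begin{itemize}
\item Suppose that some inner fan at $g$ has $\omega\ge M/8$, where we take $F$ itself if $g=f$. Each of its components has $\omega\le M/50+1$. So it splits into $F_1$ and $F_2$ with $M/100\le\omega(F_2)\le M/25$. We will make $g$ a hinge and its parent a connector.
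\item Otherwise $g\ne f$. Let $F_2$ be the inner fan at $g$ with $\omega\ge M/100$, and let $F_1$ be $F$ without $g$ and its descendants. Then $\omega(F_1)=M\pm(M/4+1)$. We will make $f$ and $g$ connectors.
\end{itemize}
The rest of $P_0$ forms at most three pieces, whose inner fans have $\omega\le4M$.

Now work from the top down. Give $F_1$ a positive value and $F_2$ a negative value. In each piece that is not yet typed, embed the tops using (F) and type the piece naturally. Apply Corollary~\ref{coarse} to each piece. The target is $-m_0/2$ for two of the units set aside, both different from $P_0$, and $0$ for every other piece. As $\eta\ll\mu$, the total value outside $F_1$ is $-\omega(F_2)\pm(M/400+O(\Delta))$. Lemma~\ref{adjust}, applied to $F_1$, reduces the total to $O(\Delta)$. If $M<\Delta$, we omit $F_1$ and $F_2$, and the applications of Corollary~\ref{coarse} already suffice.

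It remains to check (F). The number of vertices used or reserved never exceeds
\[
(1/2+\eta)\big(n-(K-3)\mu n\big)+8\mu n+O(\zeta n)\le(1/2-\mu)n,
\]
so (F) follows from the degree condition and the sizes of the pools.
\end{proof}

\subsection{Trees with many sinks}

We now finish cases (L) and (S). Here a \emph{slot} means the sink itself.

\begin{lemma}\label{core}
Let $A\subseteq V\setminus R$ be a random set of a given size between $K\mu n/2$ and $n/3$, and choose a unit $U_\tau$ for each $\tau\in\cT$. With high probability we can type these units, naturally if there are two pools, and embed them in $A$ apart from their slots, so that:
\begin{enumerate}
\item[(a)] every $w\in V$ fits $\xi n$ slots $t$ with $x(t)=x(w)$;
\item[(b)] for each $i$, between $|X_i|-n/2+s/3$ and $3\eps n$ unused vertices of $X_i$, called \emph{heads}, are matched with distinct slots which they fit and which have $x=-i$.
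\end{enumerate}
Moreover, each value of $x$ occurs on at least $\lambda\mu n/40$ slots.
\end{lemma}
\begin{proof}
Give the tops of $U_\tau$ sign $\sigma_0$, and its other vertices the sign of $\tau$. In one of the two consistent typings, at least $\lambda\mu n/40$ slots have all their neighbours of type $\tau$. Use that typing, embed the tops, and consider only those slots.

For each $i$, fix $\tau_i\in\cT$ with second coordinate $-i$, and write $Q=Q_{\tau_i}$. Let $d=\max\{0,|X_i|-n/2+s/2\}$. If $d>0$, every vertex has at least $d+s/2$ out-neighbours in $X_i$. Call $w\in X_i$ \emph{high} if it has $|Q|/100$ in-neighbours in $Q$. Reserve a set $H_i$ of $d$ high vertices, or of all of them if there are fewer, and let $d'=d-|H_i|$. If $d'>0$, we may assume that each vertex of $Q$ has $d'/2+s/4$ out-neighbours in $X_i\setminus(H_i\cup A)$, and that each vertex of this set has at most $|Q\cap A|/90$ in-neighbours in $Q\cap A$.

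Embed the units from the top down, skipping the slots. Each vertex may go to all but a $1/1000$-fraction of the part of its pool in $A$. Suppose that we reach the parent of a slot of $U_{\tau_i}$ while fewer than $d'$ heads have been chosen in $X_i\setminus(H_i\cup A)$. All but a $1/45$-fraction of $Q\cap A$ have fewer than $d'/2$ out-neighbours among these heads, and so have $s/4$ other out-neighbours in this set. In case (L), embed the parent to such a vertex and choose a head for each of its slots. In case (S), two eligible such vertices have a common out-neighbour in the set which is not yet a head. Use them for the two neighbours of the slot, and make that out-neighbour its head.

Make all other choices uniformly at random. If $w$ has $|Q_\tau|/100$ in-neighbours in $Q_\tau$, then it fits each slot of $U_\tau$ without a head with conditional probability at least $200^{-2}$. By \eqref{azuma} it fits at least $\xi n$ of them. Each $w$ has this property for some $\tau$ with second coordinate $x(w)$, which gives (a). It also lets us match $H_i$ greedily to slots of $U_{\tau_i}$. Discarding the $O(\Delta)$ heads that are already used gives (b).
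\end{proof}

We reserve the heads, although $O(\Delta)$ of those in $R$ may be lost as connectors. Suppose that we can type the rest of $T$ with $|\sum_Tx|\le s/2$. For some $i$, the size of $X_i$ exceeds the number of vertices of $T$ with $x=i$ by a non-negative amount, which is at most $|X_i|-n/2+s/4$. Embedding that many slots to their heads in $X_i$ gives $\sum_Tx=\sum_Vx$. After releasing the other heads, Lemma~\ref{finish}(a) applies, provided that each pool has enough room.

\smallskip\noindent\textbf{Two pools.}
Apply Lemma~\ref{core} with $|A|=n/4$, to two units not among the three with largest $\omega$. Then apply Lemma~\ref{two}. Each pool contains all but $\eps n$ vertices of some $X_i$, so the unembedded slots provide the room.

\smallskip\noindent\textbf{Four pools.}
Here $\sigma_0=1$. Let $N$ be the total size of the units. Partition $V\setminus R$ at random into a set of size $|P|+2\xi n$ for each piece $P$, and a remainder $A$ of size $N-O(\xi n)$. Apply Lemma~\ref{core} to four units.

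Type each other unit independently. Its tops get sign $1$, its other vertices get a common sign chosen with probability proportional to the size of its pools, and we take one of the two consistent typings uniformly. By Chebyshev's inequality, there is an outcome in which:
\begin{itemize}
\item the units have total value at most $K^{2/3}\mu n$ in absolute value;
\item each of the constant typings $(1,1)$ and $(-1,-1)$ occurs on at least $\beta K/2$ units;
\item each type $\tau$ is given to at most $(1-\lambda/100)N|Q_\tau|/n$ vertices which are not slots.
\end{itemize}
Negate at most $2K^{2/3}$ constantly typed units, so that the total value lies in $[2\mu n,10\mu n]$.

Embed the tops of the units in $A$. Working downwards, embed each piece using its own random set, less the heads, by Corollary~\ref{fair}. All settling is done in $A$. The pieces almost fill random sets, so $m_0=\sum_Tx$ now lies in $[\mu n,11\mu n]$. Apply Lemma~\ref{adjust} to $20$ units of constant type $(1,1)$, lowering the value of each by $m_0/20$, and regarding only vertices of $A$ as free. Then $\sum_Tx=O(\Delta)$. Since $K^{2/3}\ll\beta\lambda K$, the few units that were negated, adjusted or embedded affect neither (F) nor the room in the pools. This completes cases (L) and (S).

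\subsection{Trees made of directed paths}

In case (P), we dispose of the vertices outside the pools by placing each in the middle of a directed path $p\to w\to q$ with $p$ and $q$ in pools. We call such a path a \emph{triple}, and redefine the type of $w$ to be $(y(p),x(q))$.

\begin{lemma}\label{triples}
There is a set $\Omega$ of $O(\eps n)$ vertices, containing all those outside the pools, such that each $w\in\Omega$ has a private in-neighbour in $Y_{x(w)}$ and a private out-neighbour in $X_{y(w)}$. In addition, for each $i$, at least $|X_i|-n/2+s/2$ vertices of $\Omega\cap X_i$ have a private in-neighbour in $Y_{-i}$, and at least $|Y_i|-n/2+s/2$ vertices of $\Omega\cap Y_i$ have a private out-neighbour in $X_{-i}$. The private neighbours are distinct pool vertices outside $\Omega$.
\end{lemma}
\begin{proof}
We describe the requirement for $X_i$, as the one for $Y_i$ is symmetric. Let $d$ be its quota, and assume $d>0$. Call $w\in X_i$ \emph{high} if it has $n/1000$ in-neighbours among the pool vertices of $Y_{-i}$. Put $d$ high vertices in $\Omega$, or all of them if there are fewer, and let $d'$ be the shortfall. Do this for all four requirements.

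Treat the positive shortfalls in increasing order. For each, greedily choose $d'$ edges from pool vertices of $Y_{-i}\setminus\Omega$ to vertices of $X_i$ that are not high, with all chosen edges disjoint. There are at least $d'n/3$ such edges whose start is not on a chosen edge. At most $8d'$ vertices lie on chosen edges, and they exclude at most $8d'n/1000$ of these. So the choice is possible. Add the end of each chosen edge to $\Omega$, with its start as a private neighbour. Finally add the vertices outside the pools, and choose all remaining private neighbours greedily.
\end{proof}

Reserve all these vertices, except that those in $R$ may still serve as connectors or hinges, in which case they leave $\Omega$. By selecting one triple for each $w\in\Omega$, we can make $\sum_Vx$ and $\sum_Vy$ equal to any integers in $[-s/2,s/2]$ with the parity of $n$. This remains true if the types of $O(\Delta)$ vertices are fixed. Unselected private neighbours return to their pools.

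Label an edge $t\to u$ of $T$ by $y(t)=x(u)$. Along a directed bare path, these labels determine the types, and we may change the interior labels freely. It suffices to embed all the triples in slots so that each type has equally many unused and unembedded vertices. We can then apply Lemma~\ref{finish}(b), with $\cS$ consisting of $\xi n$ well separated path vertices of each type in $\cT$.

\smallskip\noindent\textbf{Four pools.}
Select the triples so that $\sum_Vx=\sum_Vy$. The types $(1,-1)$ and $(-1,1)$ are then equally common in $D$. Label every edge of $T$ with $1$, and give every vertex type $(1,1)$. Any relabelling inside a slot creates equally many vertices of the types $(1,-1)$ and $(-1,1)$.

Embed each triple in the middle of its own slot, relabelling the four incident edges to match. In further slots, use one run of labels $-1$ each, until type $(-1,-1)$ has the right count. Then use alternating labels, until types $(1,-1)$ and $(-1,1)$ have the right count. Apart from the last slot of each kind, each of these slots can supply at least $\ell-3$ vertices whose type is not $(1,1)$. Each type needs at least $\beta n/2$ vertices and $1/\ell\ll\beta$, so no count is exceeded and there are enough slots.

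\smallskip\noindent\textbf{Two pools.}
Give two units, not among the three with largest $\omega$, natural typings with opposite types on their tops. Apply Lemma~\ref{two}. Since $y=\sigma_0x$ on all but $O(\Delta)$ vertices of $T$, both $\sum_Tx$ and $\sum_Ty$ are $O(\Delta)$. Each of the two units still has at least $\lambda\mu n/30$ slots with no embedded vertex.

Call the two types outside $\cT$ \emph{minor}. By Lemma~\ref{conn}, we can give two unused vertices of $R$ new triples of a minor type. Select the other triples so that $\sum_Vx=\sum_Tx$ and $\sum_Vy=\sum_Ty$. Among the unused vertices, the two minor types then occur equally often, say $k\ge2$ times each. Each type in $\cT$ has exactly $k$ more unembedded vertices than unused ones.

Embed each triple whose type is in $\cT$ at a matching position in its own slot. Pair up the minor triples, with opposite types in each pair. For each pair take a new slot, choose two of its vertices with $j$ vertices between them, and negate the labels between these two. They acquire opposite minor types, and we embed the two triples there. It remains to choose $j$.

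If $\sigma_0=-1$, take $j=3$. Each pair then lowers the count of each type in $\cT$ by one. If $\sigma_0=1$, a pair placed in a slot with labels $i$ lowers the combined count of these types by two, and changes $\sum_Tx$ by $-i(2j+2)$. When $k$ is even, take $j=3$ and use the two units equally. When $k$ is odd, first use $j=3$ twice in one unit and $j=7$ once in the other. In each case all the counts now agree. This completes the proof of Theorem~\ref{ext}.\qed

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{lower}(i)]
Let $G_x$ consist of an independent set $X$ of size $x\ge1$, joined completely to two disjoint cliques which share the other vertices as equally as possible. Then $\delta(G_x)\ge(n+x-3)/2$, and each clique has at most $n/2$ vertices.

Suppose that $\Delta\ge\log n$. Take an odd $k\in\{\Delta-2,\Delta-1\}$, and let $x=\lfloor k/20\rfloor$. Let the root of $T$ have $k$ children, each with $k$ pendant paths, with sizes as equal as possible. Each branch at the root has at least $n/k-2$ vertices, and each path has at most $2n/k^2$. If the root is embedded in a clique, so are at least $k-x$ whole branches, which is too many. If the root is in $X$, then its children are not. One clique therefore contains $(k+1)/2$ branches, apart from at most $x$ paths. It has at least $n/2+2n/5k-k-1>n/2$ vertices, a contradiction.

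For $\Delta<\log n$ we adapt the ternary tree of~\cite{CLNS} to maximum degree three. Let $T_m$ be a path if $m\le4$. Otherwise, take three such trees of nearly equal size with $m-2$ vertices in all, attach one to a new root, and attach the other two to a new child of that root. The subtree below any edge of $T_n$ has size $an/3^j+O(1)$, for some $a\in\{0,1,2\}$ and $j\ge0$.

Let $x=\lfloor(\log n)/100\rfloor$, and suppose that $T_n\subseteq G_x$. Membership of the first clique changes across at most $3x$ edges of $T_n$. So $1/2$ is within $O(x/n)$ of a signed sum of at most $q=6x+2$ terms $3^{-j_i}$. By averaging, some $0\le J<2q$ has $\sum_{j_i>J}3^{J-j_i}\le1/4$. The other terms are multiples of $3^{-J}$, so the sum differs from $1/2$ by at least $3^{-J}/4\ge n^{-1/5}$. This is a contradiction.
\end{proof}

As in~\cite{KSS01}, the remaining parts use domination. Let $T$ have a root with $k=\lceil2n/\Delta\rceil$ out-neighbours, called \emph{centres}, which share all other vertices equally as out-leaves. The difficulty is to block every choice of root.

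\begin{proof}[Proof of Theorem~\ref{lower}(ii)]
We construct square $\pm1$ matrices $M_j$ of order $4j+1$, with probability weights on the rows and on the columns, such that every row and every column has weighted average $9^{-j}$. Let $M_0=(1)$ and
\[
M_{j+1}=\begin{pmatrix}M_j&1&1&-1&-1\\-1&-1&1&1&1\\-1&1&-1&1&1\\1&-1&-1&1&-1\\1&-1&-1&-1&1\end{pmatrix},
\]
where the entries bordering $M_j$ stand for constant vectors. Divide the old weights by three. With $a_\pm=1/6\pm9^{-j-1}/2$, give the new rows weights $a_+,a_+,a_-,a_-$ and the new columns weights $a_-,a_-,a_+,a_+$. A direct calculation shows that all averages equal $9^{-j-1}$.

Let $s=\eps\Delta\log n/2400$. Choose $j$ with $10s\le9^{-j}n<90s$, and put $d=4j+1$ and $m=\lfloor s/d\rfloor$. Take a set $V_0$ of $n-dm$ vertices, and give each a row and a column of $M_j$, in proportion to the weights. Join $u$ to $v\ne u$ when the row of $u$ has entry $1$ in the column of $v$. All degrees lie between $n/2+3s$ and $n/2+46s$. Apart from the absence of loops, there are only $d$ out-neighbourhoods, say $S_1,\dots,S_d$.

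For each $i$, add a set $W_i$ of $m$ vertices. Each of them sends edges to $S_1$, receives edges from $V_0\setminus S_i$, and receives an edge from each vertex of $S_i$ independently with probability $p=200s/n$. With high probability the minimum semidegree is at least $n/2+s$.

For any $k$ vertices of $S_i$, the expected number of vertices of $W_i$ receiving no edge from them is $m(1-p)^k\ge mn^{-\eps/2}\ge\sqrt n$. As $k\log n=o(\sqrt n)$, with high probability this number exceeds $k+1$ for every choice. In a copy of $T$, the centres would lie in $S_i\cup W_1\cup\dots\cup W_d$ for some $i$. The added vertices form an independent set, so the copy could not cover $W_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(iii)]
Choose $d=4e+1$ with $50\le d\Delta\log n/n\le55$, so that $d\le(\log n)/10$. Arrange $d$ nearly equal blocks in a cycle, and join two vertices when their blocks are at distance at most $e$. For each set $I$ of $2e$ blocks and each block $B\notin I$, add $\sqrt n$ vertices. Each is joined to all blocks of $I$, and to each vertex of $B$ independently with probability $3/4$. At most $n^{3/5}$ vertices are added, and we size the blocks so that there are $n$ vertices in all. With high probability the minimum degree is at least $n/2+n/5d$.

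In a copy of $T$, the centres would lie among the added vertices and some $2e+1$ blocks. Let $I$ be the set of the other blocks. Some block $B\notin I$ contains at most $2k/d$ centres. For any such choice, the expected number of vertices added for $(I,B)$ that are adjacent to no centre is at least $\sqrt n\,4^{-2k/d}\ge n^{1/4}$. Since $k\le\log^2n$, with high probability this number always exceeds $k+1$, and so there is no copy of $T$.
\end{proof}

\end{document}
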